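\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness and its failure\\ for a class of doubly nonlinear equations}
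\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uniqueness of solutions to the inclusion
$$\alpha(u_t)-\dive\bb(x,\nabla u)+W'(u)\ni f$$
in dimension $d\le3$, where $\alpha$ is a strongly monotone graph, $\bb$ is the
gradient of a convex function of $p$-growth, and $W$ is $\lambda$-convex.
Schimperna, Segatti, and Stefanelli proved uniqueness for linear $\bb$ and a
special class of potentials. We remove the restriction on the potential and treat
nonlinear $\bb$. For sources independent of time, uniqueness holds for all
admissible data if and only if $p\ge d/2$. For sources in
$W^{1,1}(0,T;L^2(\Omega))$, it holds for all admissible data if and only if $d=1$.
We also prove an $L^\infty$ comparison principle in every dimension. It shows that
weak solutions of $|u_t|^{p-2}u_t=\Delta_pu$ with continuous initial data are unique.
\end{abstract}

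\noindent{\bf AMS (MOS) subject classification:} 35K55, 35A02, 35B51.

\section{Introduction}

Let $\Omega\subset\RR^d$ be a bounded smooth domain. We consider
\begin{equation}\label{e}
 \alpha(u_t)-\dive\bb(x,\nabla u)+W'(u)\ni f
\end{equation}
with homogeneous Dirichlet or Neumann conditions. The graph $\alpha$ is maximal
monotone, $\bb=\nabla_{\bxi}\phi$ with $\phi(x,\cdot)$ convex, and $W$ is convex up
to a quadratic term. Inclusion \eqref{e} is the gradient flow of the energy
$\io(\phi(x,\nabla u)+W(u)-fu)$ for a nonquadratic dissipation. It occurs in models
of phase change and damage; see \cite{SSS} for references.

Existence is well understood, from the work of Colli and Visintin \cite{CV},
Colli \cite{Co}, and, for unbounded $\alpha$, Schimperna, Segatti, and Stefanelli
\cite{SSS}. The classical uniqueness arguments need one of the two operators to be
linear up to a Lipschitz term. In \cite[Thm.~2.11]{SSS}, $\bb$ is linear, while $W'$ is
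locally Lipschitz and so singular at the ends of its domain that solutions stay away
from them. This excludes logarithmic and obstacle potentials. For the Laplacian and
bounded $f$, Schimperna and Segatti \cite{SS} allowed weaker singularities. They
obtained uniqueness from positive times on within a class of regularizing solutions,
leaving open whether trajectories can branch at $t=0$. For an irreversible equation
with linear diffusion, see \cite{AK}.

When $\alpha$ and $\bb$ are both nonlinear, the results known to us concern selected
solutions. B\'enilan and Ha \cite{BH,Ha} constructed semigroup solutions from
accretivity in $L^\infty$, and Melchionna \cite{Mel} constructed ordered solutions
variationally. Hynd \cite{Hy} and Hynd and Lindgren \cite{HL} showed, for equations of
$p$-Laplace type with $p\ge2$, that one weak solution is the unique viscosity
solution. Both papers leave the uniqueness of weak solutions open. Nonuniqueness is
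known for abstract operators \cite{Co}, and for degenerate $\alpha$ combined with
nonconvex $W$ (see the example recalled in \cite[Sec.~3]{OSS}).

Our first aim is to compare \emph{arbitrary} solutions of \eqref{e}. The tool is an
energy inequality for the running maximum in time of a solution. For linear $\bb$ it
gives uniqueness for every $\lambda$-convex $W$. For nonlinear $\bb$ we apply it to
the running maximum of one solution and the running minimum of another, in two
independent time variables. The energies cancel, and a maximum principle for
$u(t)-v(s)$ results. No smoothness or strict monotonicity of $\bb$ is needed.

Our second aim is to show that the remaining restrictions cannot be dropped. We give
examples of nonuniqueness within the existence theory of \cite{SSS} in which $\alpha$
is bi-Lipschitz and $W$ is convex.

Several ingredients are borrowed. Doubling of variables goes back to Kruzhkov, and we
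use it with the quadratic penalization of viscosity theory \cite{CIL}. The level set
arguments are those of De Giorgi, Stampacchia, and Talenti (see \cite{Gi,Ta}). The
difference of two solutions formally solves an equation of the type
$\rho w_t=\dive(A\nabla w)$ with rough $\rho$ and $A$. Chen and Safonov \cite{CS} showed
that oscillating coefficients destroy H\"older estimates for such equations, and this
suggested our first example. Its planar version uses the singular solution of Meyers
\cite{Mey}.

Plan of the paper. Section~\ref{secmain} contains the assumptions and the statements.
Section~\ref{secmax} treats running maxima, Section~\ref{secuniq} proves comparison and
uniqueness, and Section~\ref{secex} constructs the counterexamples.

\section{Statement of the problem and main results}\label{secmain}

\subsection{Assumptions and preliminary material}

We write $Q_T:=\Omega\times(0,T)$, $H:=L^2(\Omega)$, and $\|\cdot\|_q$ for the norm of
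$L^q(\Omega)$. Positive constants $c,C$ may change from line to line.

\begin{description}
\item[Assumption (H1).] {\sl $W'=\beta-\lambda\Id$, where $\lambda\ge0$ and $\beta$ is
a maximal monotone graph in $\RR\times\RR$ with $0\in\beta(0)$.}

\item[Assumption (H2).] {\sl $\alpha$ is a maximal monotone graph in $\RR\times\RR$,
$0\in\alpha(0)$, and $\alpha-\sigma\Id$ is monotone for some $\sigma>0$.}

\item[Assumption (H3).] {\sl $\phi:\Omega\times\RR^d\to[0,\infty)$ is measurable in
$x$, convex and $C^1$ in $\bxi$, and $\phi(x,0)=0$. With $\bb:=\nabla_{\bxi}\phi$, for
some $p>1$,}
$$\phi(x,\bxi)\ge c|\bxi|^p-C,\qquad|\bb(x,\bxi)|\le C(1+|\bxi|^{p-1}).$$
\end{description}

Let $V$ be $W^{1,p}_0(\Omega)$ (Dirichlet case) or $W^{1,p}(\Omega)$ (Neumann case). In
both cases we define $\Phi(z):=\io\phi(x,\nabla z)$ on the whole of $W^{1,p}(\Omega)$.
Then
\begin{equation}\label{modular}
 \Phi(y\vee z)+\Phi(y\wedge z)=\Phi(y)+\Phi(z).
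\end{equation}
Fix $m\in(1,\infty)$, with conjugate exponent $m'$. For $z\in V\cap L^m(\Omega)$ we
write $Bz=h\in L^{m'}(\Omega)$ if $\io\bb(x,\nabla z)\cdot\nabla\zeta=\io h\zeta$ for
all $\zeta\in V\cap L^m(\Omega)$. We call $B$ \emph{linear} if
$\phi=\frac12D(x)\bxi\cdot\bxi$ with $D$ bounded, symmetric, and uniformly positive
definite.

\begin{definition}
A \emph{solution} with data $(u_0,f)$ is a function
$u\in W^{1,m}(0,T;L^m(\Omega))\cap L^\infty(0,T;V)$ such that $u(0)=u_0$,
$Bu\in L^{m'}(Q_T)$, and, for some $\xi,\eta\in L^{m'}(Q_T)$,
\begin{equation}\label{eq}
 \xi+Bu+\eta-\lambda u=f,\qquad\xi\in\alpha(u_t),\qquad\eta\in\beta(u)
 \qquad\text{a.e. in }Q_T.
\end{equation}
It is \emph{strong} if $m=2$ and $u_t,Bu,\eta\in L^\infty(0,T;H)$.
\end{definition}

By weak continuity, $u(t)\in V$ for every $t$. We always use representatives of $u$ that
are absolutely continuous in $t$ for a.e.\ $x$. Our hypotheses are invariant under the
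change $u\mapsto-u$, so each upper bound below has a lower counterpart.

The remaining hypotheses of \cite{SSS} are the following.
\begin{description}
\item[Assumption (H4).] {\sl $d\le3$, $m=2$, and $f\in W^{1,1}(0,T;H)$. The datum
$u_0\in V\cap H$ satisfies $Bu_0\in H$, and $\beta(u_0)$ has a selection in $H$.
Moreover, $W'(r)r\ge cr^2$ for large $|r|$, and either $p>6/5$ or
$W(r)\ge c|r|^q-C$ for some $q>2$.}
\end{description}
Thus (H1)--(H4) are the hypotheses (H1)--(H4) and (S0) of \cite{SSS}. Under them a strong
solution exists \cite[Thm.~2.5]{SSS}. Also, the energy $\calE(z):=\Phi(z)+\io W(z)$,
extended by $+\infty$ outside $V\cap H$, has compact sublevels in $H$ and subdifferential
$\calB:=B+W'$ \cite[Lemmas 2.3, 2.4]{SSS}.

\subsection{Main Theorems}

\begin{theorem}[Uniqueness]\label{uniq}
Assume {\rm(H1)--(H4)}. There is exactly one strong solution in each of the following
cases:
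\begin{itemize}
\item[\rm(a)] $B$ is linear;
\item[\rm(b)] $p\ge d/2$ and $f-f(0)\in C([0,T];L^\infty(\Omega))$;
\item[\rm(c)] $d=1$.
\end{itemize}
\end{theorem}

Case (a) is \cite[Thm.~2.11]{SSS} without the separation hypothesis (H5) of that paper
and without the local Lipschitz continuity of $\beta$. It also rules out the branching
left open in \cite{SS}. In case (b), the condition on $p$ is a restriction only if $d=3$.

\begin{theorem}[Nonuniqueness]\label{non}
In each of the following settings there are data satisfying {\rm(H1)--(H4)}, with
$\Omega$ a ball, $\alpha$ bi-Lipschitz, and $W\in C^2(\RR)$ convex, which admit two
distinct strong solutions:
\begin{itemize}
\item[\rm(i)] $d=3$, any $p>1$, $\phi$ independent of $x$, $u_0$ Lipschitz, and
$f\in L^\infty(Q_T)$;
\item[\rm(ii)] $d=2$, $p=2$, $u_0\in C(\overline\Omega)$, and $f\in L^\infty(Q_T)$;
\item[\rm(iii)] $d=3$, any $p\in(1,3/2)$, and $f$ independent of time.
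\end{itemize}
\end{theorem}

Hence the range of $p$ in (b) is optimal, continuity in time cannot be replaced there by
boundedness, and (c) fails for $d=2,3$. By Morrey's embedding, example (i) with $p>3$
satisfies every hypothesis of \cite[Thm.~2.11]{SSS} except the linearity of $B$.

Cases (a) and (b) come from two comparison estimates, which hold in any dimension and do
not require (H4). In both, $u$ and $v$ are solutions with data $(u_0,f)$ and $(v_0,g)$.

\begin{theorem}[Comparison for linear $B$]\label{lin}
Assume {\rm(H1)--(H3)}, with $B$ linear and $m=2$. Then
$$\Big\|\max_{0\le t\le T}(u-v)^+(t)\Big\|_{H^1(\Omega)}
 \le C\big(\|(u_0-v_0)^+\|_{H^1(\Omega)}+\|(f-g)^+\|_{L^2(Q_T)}\big),$$
where $C$ depends only on $\sigma,\lambda,T$, and the bounds on $D$.
\end{theorem}

For nonlinear $B$ we need a condition on the sources. We can also admit degenerate $\alpha$.
\begin{description}
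\item[Assumption (F).] {\sl $f-f(0)\in C([0,T];L^\infty(\Omega))$ and
$f(0)\in L^q(\Omega)$, where $q\ge1$ and either $q>d/p$ or $(d,p,q)=(3,3/2,2)$.}
\item[Assumption (H2$'$).] {\sl $\alpha$ is maximal monotone, strictly monotone, and onto,
with $0\in\alpha(0)$. Moreover, $\lambda=0$ and the sources do not depend on time. In this
case we set $\sigma:=0$.}
\end{description}

\begin{theorem}[Comparison for nonlinear $B$]\label{comp}
Assume {\rm(H1)} and {\rm(H3)}. Let $u_0,v_0\in C(\overline\Omega)$ and let $f,g$ satisfy
{\rm(F)}. Under {\rm(H2)}, for all $t\in[0,T]$,
\begin{equation}\label{contr}
 \|(u-v)^+(t)\|_\infty\le e^{\lambda t/\sigma}\|(u_0-v_0)^+\|_\infty
 +\frac1\sigma\int_0^te^{\lambda(t-s)/\sigma}\|(f-g)^+(s)\|_\infty\,ds.
\end{equation}
Under {\rm(H2$'$)}, if $f\le g$, then $\|(u-v)^+(t)\|_\infty\le\|(u_0-v_0)^+\|_\infty$.
\end{theorem}

The choice $m=p$, $W=0$, $f=g=0$ answers the uniqueness question of \cite{HL} for
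continuous data.

\begin{corollary}\label{corHL}
Let $1<p<\infty$ and $u_0\in W_0^{1,p}(\Omega)\cap C(\overline\Omega)$. The equation
$|u_t|^{p-2}u_t=\Delta_pu$ has at most one weak solution
$u\in L^\infty(0,T;W^{1,p}_0(\Omega))$ with $u_t\in L^p(Q_T)$ and $u(0)=u_0$. For $p>d$ this
covers every $u_0\in W^{1,p}_0(\Omega)$.
\end{corollary}

\begin{remark}
Optimality refers to the whole class (H3). The fields $\bb$ in Theorem~\ref{non} are built
for the purpose, and better results may hold for particular operators. We do not know
whether Corollary~\ref{corHL} extends to discontinuous data when $p\le d$, $p\ne2$.
\end{remark}

\section{Running maxima}\label{secmax}

\subsection{An energy inequality}

\begin{lemma}\label{run}
Let $u\in W^{1,m}(t_0,t_1;L^m(\Omega))$ take values in $V$, with
$Bu\in L^{m'}(\Omega\times(t_0,t_1))$, and let $k:[t_0,t_1]\to\RR$ be Lipschitz. Let
$z\in W^{1,p}(\Omega)\cap L^m(\Omega)$ satisfy $z\ge u(t_0)-k(t_0)$ and, in the Dirichlet
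case, $z\ge-\min k$ on $\partial\Omega$. Set
$$M(x,t):=z(x)\vee\max_{t_0\le s\le t}\big(u(x,s)-k(s)\big).$$
Then $M\in W^{1,m}(t_0,t_1;L^m(\Omega))$, $M_t\ge0$, and
\begin{equation}\label{contact}
 M=u-k,\qquad M_t=u_t-k'\qquad\text{a.e. on }\{M_t>0\}.
\end{equation}
Moreover, for every $t\in[t_0,t_1]$ we have $M(t)-z\in V$ and
\begin{equation}\label{runineq}
 \Phi(M(t))-\Phi(z)\le\int_{t_0}^t\!\io Bu\,M_t.
\end{equation}
\end{lemma}

\begin{proof}
For $s<t$ we have $0\le M(t)-M(s)\le\int_s^t|u_t-k'|$, which gives the regularity in time.
For a.e.\ $x$, the function $M(x,\cdot)$ is locally constant where $M>u-k$. The derivatives
of $M$ and $u-k$ agree a.e.\ where these functions coincide. This proves \eqref{contact}.

It suffices to prove the rest for $t=t_1$. Given a small $h>0$ and $\theta\in(0,1)$, let
$\tau_0:=t_0$ and let $\tau_1,\dots,\tau_n$ be the points $t_0+(i-1+\theta)h$ in
$[t_0,t_1]$. Let $G_h$ equal $Bu(\tau_i)$ on $(\tau_{i-1},\tau_i]$ and $0$ after $\tau_n$.
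By continuity of translations, the mean over $\theta$ of $\|G_h-Bu\|_{L^{m'}}^{m'}$ tends to
$0$ with $h$. So we can choose $\theta=\theta(h)$ such that all $Bu(\tau_i)$ are defined and
$G_h\to Bu$ in $L^{m'}$.

Put $M_0:=z$, $M_i:=M_{i-1}\vee(u(\tau_i)-k(\tau_i))$, and $\zeta_i:=M_i-M_{i-1}$. The
condition on $z$ gives $\zeta_i\in V\cap L^m(\Omega)$. By convexity,
\begin{align*}
 \Phi(M_i)-\Phi(M_{i-1})
 &=\int_{\{\zeta_i>0\}}\big(\phi(x,\nabla u(\tau_i))-\phi(x,\nabla M_{i-1})\big)\\
 &\le\io\bb(x,\nabla u(\tau_i))\cdot\nabla\zeta_i=\io Bu(\tau_i)\,\zeta_i.
\end{align*}
Let $M^h$ be the piecewise affine interpolant of the $M_i$, constant after $\tau_n$. Summing,
$$\Phi(M^h(t_1))-\Phi(z)\le\int_{t_0}^{t_1}\!\io G_hM^h_t.$$
Since $0\le\zeta_i\le\int_{\tau_{i-1}}^{\tau_i}|u_t-k'|$, the functions $M^h_t$ are bounded
in $L^m$. By dominated convergence, $M^h\to M$ in $C([t_0,t_1];L^m(\Omega))$, so
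$M^h_t\rightharpoonup M_t$ in $L^m$. The right-hand side therefore converges. By coercivity
$M^h(t_1)-z$ is bounded in $V$, and lower semicontinuity of $\Phi$ concludes the proof.
\end{proof}

\paragraph{Proof of Theorem~\ref{lin} and of Theorem~\ref{uniq}(a).}
Apply Lemma~\ref{run} to $u-v$, with $k=0$ and $z=(u_0-v_0)^+$. As $M_t=0$ a.e.\ on
$\{M=0\}$, we have $u-v=M>0$ and $u_t-v_t=M_t>0$ a.e.\ on $\{M_t>0\}$. On this set (H1) and
(H2) give $B(u-v)\le(f-g)^++\lambda M-\sigma M_t$. Hence
$$\Phi(M(t))+\frac\sigma2\int_0^t\|M_t\|_2^2
 \le\Phi(z)+\frac1\sigma\int_0^t\big(\lambda^2\|M\|_2^2+\|(f-g)^+\|_2^2\big).$$
Since $\|M(t)\|_2^2\le2\|z\|_2^2+2T\int_0^t\|M_t\|_2^2$, Gronwall's lemma gives the
estimate. Uniqueness follows by exchanging $u$ and $v$.\qed

\subsection{A maximum principle in two time variables}

In this subsection we assume (H1), (H3), and either (H2) or (H2$'$).

\begin{lemma}\label{rect}
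Let $u,v$ be solutions with sources $f,g$, and let
$R=[t_0,t_1]\times[s_0,s_1]\subset[0,T]^2$. Let $\ell(t,s)=k(t)+l(s)$ be affine and positive
on $R$, with $k'+l'\ge0$. Assume that
\begin{equation}\label{sides}
 u(t)-v(s)\le\ell(t,s)\quad\text{a.e. in $\Omega$, whenever $(t,s)\in R$ and $t=t_0$ or $s=s_0$.}
\end{equation}
Let $e\in L^{m'}(\Omega)$ satisfy, for a.e.\ $x$, $f(x,t)-g(x,s)\le e(x)$ on $R$. Set
$$\omega(x):=\max_{(t,s)\in R}\big(u(x,t)-v(x,s)-\ell(t,s)\big)^+.$$
Then either $\omega=0$ a.e., or
\begin{equation}\label{alt}
 \io\Big(e+\lambda\max_R\ell-\sigma(k'+l')\Big)\,\omega>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\overline u:=\max_{[t_0,t_1]}(u-k)$ and $\underline v:=\min_{[s_0,s_1]}(v+l)$, so that
$\omega=(\overline u-\underline v)^+$. Lemma~\ref{run} with
$z=(u(t_0)-k(t_0))\vee(u(t_1)-k(t_1))$ shows that $\overline u\in W^{1,p}\cap L^m$, with trace
$-\min k$ in the Dirichlet case. Likewise $\underline v\in W^{1,p}\cap L^m$, with trace
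$\min l$ in that case. Now put
$$M(t):=\underline v\vee\max_{[t_0,t]}(u-k),\qquad
  N(s):=\overline u\wedge\min_{[s_0,s]}(v+l).$$
By \eqref{sides} and $\min k+\min l>0$, Lemma~\ref{run} applies to $M$, and its lower
counterpart applies to $N$. They give
$$\Phi(\overline u\vee\underline v)-\Phi(\underline v)\le\int_{t_0}^{t_1}\!\io Bu\,M_t,
 \qquad
 \Phi(\overline u\wedge\underline v)-\Phi(\overline u)\le-\int_{s_0}^{s_1}\!\io Bv\,|N_s|.$$
By \eqref{modular} the left-hand sides add up to zero. Thus
\begin{equation}\label{sum}
 \io I(x)\,dx\ge0,\qquad
 I(x):=\int_{t_0}^{t_1}Bu\,M_t\,dt-\int_{s_0}^{s_1}Bv\,|N_s|\,ds.
\end{equation}

If $\omega(x)=0$, then $M(x,\cdot)$ and $N(x,\cdot)$ are constant and $I(x)=0$. If
$\omega(x)>0$, they traverse the interval $[\underline v(x),\overline u(x)]$ in opposite
directions. Let $t(r)$ and $s(r)$ be the first times at which they reach the level $r$. The
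images of $dr$ under these maps are $M_t\,dt$ and $|N_s|\,ds$. Therefore
$$I(x)=\int_{\underline v(x)}^{\overline u(x)}\big(Bu(x,t(r))-Bv(x,s(r))\big)\,dr.$$
For the same reason, for a.e.\ such $x$ and a.e.\ $r$, we have $M_t>0$ at $t(r)$ and $N_s<0$
at $s(r)$, and \eqref{eq}, \eqref{contact}, and their analogues for $v$ hold at these times.
There
$$u(x,t(r))-v(x,s(r))=\ell(t(r),s(r))>0,\qquad u_t(x,t(r))-v_s(x,s(r))>k'+l'\ge0.$$
So the difference of the $\beta$-terms is nonnegative, and that of the $\alpha$-terms is
strictly larger than $\sigma(k'+l')$. It follows that
$I<(e+\lambda\max_R\ell-\sigma(k'+l'))\,\omega$ a.e.\ on $\{\omega>0\}$. With \eqref{sum},
this proves the lemma.
\end{proof}

\section{Proof of comparison and uniqueness}\label{secuniq}

\subsection{Uniform attainment of the initial datum}

For $0\le F\in L^1(\Omega)$ set
$$F^{**}(s):=\frac1s\sup_{|A|\le s}\int_AF,\qquad
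 \varrho_F(a):=\int_0^a\big(s^{p/d}F^{**}(s)\big)^{1/(p-1)}\,\frac{ds}s.$$
If $F\in L^q(\Omega)$ with $q$ as in (F), then $\varrho_F$ is finite, and so
$\varrho_F(a)\to0$ as $a\to0$. For $q>d/p$ this follows from
$F^{**}(s)\le\|F\|_qs^{-1/q}$. For $(d,p,q)=(3,3/2,2)$ we have
$\varrho_F(a)=\int_0^a(F^{**})^2\le4\|F\|_2^2$ by Hardy's inequality.

\begin{lemma}\label{level}
Let $z\in W^{1,p}(\Omega)$, let $\psi$ be Lipschitz, and put $N:=(z-\psi)^+$. Assume that
$a:=|\{N>0\}|\le|\Omega|/2$ and that $\Phi(z)\le\Phi(z-\zeta)+\io F\zeta$ for all
$\zeta=(N-k)^+\wedge h$ with $k\ge0$, $h>0$. Then
$$\|N\|_\infty\le C(1+\|\nabla\psi\|_\infty)\,a^{1/d}+C\varrho_F(a),$$
where $C$ depends only on $\Omega$ and the constants in {\rm(H3)}.
\end{lemma}

\begin{proof}
We may assume $a>0$. Let $L:=1+\|\nabla\psi\|_\infty$, $a_i:=2^{-i}a$, and
$k_i:=\inf\{k\ge0:|\{N>k\}|\le a_i\}$. With $h_i:=k_{i+1}-k_i$ we have
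$\|N\|_\infty=\sum_{i\ge0}h_i$. If $h_i>0$, take $\zeta=(N-k_i)^+\wedge h_i$. Then
$\nabla(z-\zeta)=\nabla\psi$ on $\{k_i<N<k_{i+1}\}$, and $\nabla\zeta=0$ elsewhere. So the
hypothesis and (H3) give
$$\io|\nabla\zeta|^p\le Ca_i\big(L^p+h_iF^{**}(a_i)\big).$$
The function $\zeta$ equals $h_i$ on a set of measure at least $a_i/2$, and vanishes outside
a set of measure at most $a_i\le|\Omega|/2$. The Sobolev--Poincar\'e inequality in $W^{1,1}$
yields $h_ia_i^{1-1/d}\le C\|\nabla\zeta\|_1\le Ca_i^{1-1/p}\|\nabla\zeta\|_p$. Hence
$$h_i\le CLa_i^{1/d}+C\big(a_i^{p/d}F^{**}(a_i)\big)^{1/(p-1)}.$$
Sum over $i$, using that $F^{**}$ is nonincreasing.
\end{proof}

\begin{proposition}\label{layer}
Assume {\rm(H1)}, {\rm(H3)}, {\rm(F)}, and either {\rm(H2)} or {\rm(H2$'$)}. Every solution
with $u_0\in C(\overline\Omega)$ is bounded, and $\|u(t)-u_0\|_\infty\to0$ as $t\to0$.
\end{proposition}

\begin{proof}
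Let $F:=|f(0)|+\max_t\|f(t)-f(0)\|_\infty$. Fix $\eps>0$ and a Lipschitz function $\psi$ with
$u_0+\eps\le\psi\le u_0+2\eps$. Let $z$ minimize $\Phi(z)+\io(n-F)z$ among all
$z\in W^{1,p}(\Omega)$ with $\psi\le z\le\psi+\eps$. Comparison with $\psi$ gives
$n\io(z-\psi)\le\Phi(\psi)+\eps\io F$, so $|\{z>\psi+\eps/4\}|\to0$ as $n\to\infty$. By
minimality, Lemma~\ref{level} applies with $\psi+\eps/4$ in place of $\psi$. We can thus fix
$n$ such that $z\le\psi+\eps/2$. Small bounded upward variations of $z$ are then admissible.
By convexity and truncation,
\begin{equation}\label{super}
 \Phi(z+\zeta)-\Phi(z)\ge\io(F-n)\zeta\qquad\text{for all }0\le\zeta\in W^{1,p}(\Omega).
\end{equation}

The number $\min u_0$ lies in the closure of the domain of $\beta$. Hence $\eta\ge-C_\eps$ on
$\{u\ge z\}$, for some $C_\eps>0$. Put $C_1:=n+C_\eps+\lambda\|z\|_\infty$. Apply
Lemma~\ref{run} with this $z$ and a nondecreasing $k$ such that $k(0)=0$. From
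\eqref{runineq}, \eqref{super}, \eqref{contact}, and \eqref{eq},
$$0\le\int_0^t\!\io(Bu-F+n)M_t\le\int_0^t\!\io\big(C_1+\lambda k+\lambda(M-z)-\xi\big)M_t.$$

Under (H2), choose $k$ with $\sigma k'=\lambda k+C_1$. On $\{M_t>0\}$ we have
$\xi\ge\sigma(M_t+k')$. In particular $M_t\in L^2(Q_T)$, and
$\sigma\int_0^t\|M_t\|_2^2\le\lambda\int_0^t\io(M-z)M_t$. This implies
$\|M(t)-z\|_2^2\le T(\lambda/\sigma)^2\int_0^t\|M-z\|_2^2$, so $M\equiv z$.
Under (H2$'$), choose $k$ linear with $C_1\in\alpha(k')$. Then $\xi>C_1$ on $\{M_t>0\}$, and
again $M\equiv z$.

In both cases $u(t)\le u_0+3\eps+k(t)$ on $[0,T]$. The lower bound is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{comp}}

Under (H2), let $y(t)$ be the right-hand side of \eqref{contr}, which we may assume finite,
and let $L:=(\lambda+2)/\sigma$. Under (H2$'$), let $y\equiv\|(u_0-v_0)^+\|_\infty$ and
$L:=1$. Fix $\eps>0$. By Proposition~\ref{layer} and (F), there is $K>0$ such that, for all
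$t,s\in[0,T]$,
$$\|u(t)-u_0\|_\infty+\|v(t)-v_0\|_\infty\le\eps+Kt^2,\qquad
 \|g(t)-g(s)\|_\infty\le\eps+K(t-s)^2.$$
Set
$$\Delta(t,s):=\esssup_\Omega\,(u(t)-v(s)),\qquad
 \Psi(t,s):=y(t)+e^{Lt}\big(\eps+K(t-s)^2\big).$$
Then $\Psi$ is $C^1$ and positive, $\Psi_t+\Psi_s>0$, and $\Delta\le\Psi$ when $t=0$ or $s=0$.
Under (H2) we also have
\begin{equation}\label{strict}
 \sigma(\Psi_t+\Psi_s)\ge\lambda\Psi+\|(f(t)-g(s))^+\|_\infty+\eps.
\end{equation}

Divide $[0,T]^2$ into the squares $R_{ij}=[ih,(i+1)h]\times[jh,(j+1)h]$, where $h=T/n$ and
$0\le i,j<n$. On $R_{ij}$, the first order Taylor polynomial $P_{ij}$ of $\Psi$ at $(ih,jh)$
differs from $\Psi$ by at most $h\eps_h$, where $\eps_h\to0$ as $h\to0$. We claim that, for
small $h$,
$$\Delta\le\Psi+2(i+j+1)h\eps_h\qquad\text{on }R_{ij}.$$
We argue by induction on $i+j$. The induction hypothesis and the bound on the axes show that
$\ell:=P_{ij}+(2i+2j+1)h\eps_h$ satisfies \eqref{sides} on $R_{ij}$. Moreover,
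$$\Psi\le\ell\le\Psi+2(i+j+1)h\eps_h\le\Psi+4T\eps_h.$$
Take $e:=\max_{R_{ij}}\|(f(t)-g(s))^+\|_\infty$ in Lemma~\ref{rect}. Under (H2), the bracket in
\eqref{alt} is negative for small $h$, uniformly in $i,j$, by \eqref{strict} and uniform
continuity. Under (H2$'$) it is zero. In either case $\omega=0$, which proves the claim.

Letting $h\to0$ gives $\Delta(t,t)\le y(t)+\eps e^{Lt}$, and $\eps$ is arbitrary.\qed

\subsection{Proof of Theorem~\ref{uniq}(b)}

Here (F) holds with $q=2$. By Theorem~\ref{comp}, it suffices to show that $u_0$ is continuous.
This is classical for $p>d/2$. We include a proof that covers the endpoint up to the boundary;
for related borderline results, see \cite{FF}.

\begin{lemma}
If $d\le3$, $p\ge d/2$, $z\in V\cap H$, and $Bz\in H$, then $z\in C(\overline\Omega)$.
\end{lemma}

\begin{proof}
Let $F:=|Bz|$, so that $\varrho_F$ is finite. By convexity,
$\Phi(z)\le\Phi(z-\zeta)+\io F\zeta$ for all bounded $0\le\zeta\in V$. Lemma~\ref{level} with a
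large constant $\psi$, applied to $\pm z$, shows that $z$ is bounded.

Fix $x_0\in\overline\Omega$ and put $\Omega_r:=\Omega\cap B_r(x_0)$. Let $S$ and $S'$ be the
limits, as $r\to0$, of the essential supremum and infimum of $z$ on $\Omega_r$. We must show
$S=S'$. Suppose that $S>S'$. We choose a level $\kappa<S$, replacing $z$ by $-z$ if necessary.
At a Dirichlet boundary point we may assume $S>0$, and we set $\kappa:=S/2$. At any other point
we set $\kappa:=(S+S')/2$, and we may assume that $z\le\kappa$ on half of $\Omega_r$ along a
sequence $r\to0$. In either case, along a sequence $r\to0$, the Poincar\'e inequality
$\int_{\Omega_r}\zeta\le Cr\int_{\Omega_r}|\nabla\zeta|$ holds for all
$\zeta=(z-k)^+\wedge h$ with $k\ge\kappa$.

Put $k_i:=S-2^{-i}(S-\kappa)$ and $a_i:=r^{-d}|\Omega_r\cap\{z>k_i\}|$, and fix $n$. Test the
equation by $\chi^p(z-k_i)^+$, where $\chi$ is a cutoff between $B_r(x_0)$ and $B_{2r}(x_0)$.
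Since $r^{p-d}\int_{\Omega_{2r}}F\le C\varrho_F(|B_{2r}|)^{p-1}\to0$, we obtain for small $r$
$$\int_{\Omega_r}|\nabla(z-k_i)^+|^p\le Cr^{d-p}(S-k_i)^p,\qquad0\le i\le n,$$
with $C$ independent of $n$. The Poincar\'e and H\"older inequalities give
$a_{i+1}^{p'}\le C(a_i-a_{i+1})$. Summing, $a_n\le Cn^{-1/p'}$.

Now let $\psi:=k_n+2(S-k_n)(2|x-x_0|/r-1)^+$. For small $r$ we have $z\le\psi$ outside
$\Omega_r$, and $\psi\ge0$ on $\partial\Omega$ in the Dirichlet case. Since $\psi=k_n$ on
$\Omega_{r/2}$, Lemma~\ref{level} gives
$$S-k_n\le C(r+S-k_n)\,n^{-1/(dp')}+C\varrho_F(|B_r|).$$
Letting $r\to0$ yields $1\le Cn^{-1/(dp')}$, which is false for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{uniq}(c)}

Let $u,v$ be strong solutions with the same data. The flux $\bb(x,u_x)$ is bounded in
$L^{p'}(\Omega)$ and its $x$-derivative is bounded in $H$, uniformly in time. So the flux is
bounded, and by (H3) so is $u_x$. Thus $u$ and $v$ are uniformly Lipschitz in $x$ and continuous
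on $\overline{Q_T}$. The function $\Delta(t,s):=\max_x(u(t)-v(s))$ is continuous, and
$\Delta(0,0)=0$.

For $K\ge1$, $h>0$, and $n\ge0$, define
$$\mu_n:=\max\big\{\Delta(t,s)-K(t-s)^2:\ t,s\in[0,T],\ t+s\le nh\big\}\ge\mu_0=0.$$
At a maximum point, $K(t-s)^2\le\Delta(t,s)-\Delta(\frac{t+s}2,\frac{t+s}2)$. By uniform
continuity, $|t-s|\le\delta$, where $\delta=\delta(K)>0$ is independent of $n,h$ and
$K\delta^2\to0$ as $K\to\infty$. We choose $h:=\delta/\sqrt K\le\delta$. Then
\begin{equation}\label{scales}
 Kh=\delta^2/h=\sqrt{K\delta^2}\to0\qquad\text{as }K\to\infty.
\end{equation}

Suppose that $\mu_n>\mu_{n-1}$, and let $(t,s)$ be a maximum point for $\mu_n$. Then
$(n-1)h<t+s\le nh$. If $\min\{t,s\}<h$, then $t,s\le2\delta$, and so
$\mu_n\le\eps_K:=\max_{[0,2\delta]^2}\Delta$, which tends to $0$. Otherwise we apply
Lemma~\ref{rect} on $R=[t-h,t]\times[s-h,s]$ to the affine function
$$\ell(t',s'):=\mu_{n-1}+K(t'-s')^2-K\big((t'-s')-(t-s)\big)^2+2Kh^2+A(t'-t+h),$$
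where $A:=\frac2\sigma\big(\lambda(\mu_{n-1}+6K\delta^2)+\nu\big)$ and $\nu>0$ is arbitrary. This
function is positive, satisfies \eqref{sides}, and is at most $\mu_{n-1}+6K\delta^2+Ah$ on $R$.
For large $K$ we have $\lambda h\le\sigma/2$, whence $\sigma A-\lambda\max_R\ell\ge\nu$. We can
take
$$e=e_n:=\int_{J_n}|f_t|\,dt,\qquad J_n:=[nh/2-2\delta,\,nh/2+2\delta]\cap[0,T].$$
The lemma gives $\nu\|\omega\|_1\le\|e_n\|_2\|\omega\|_2$, so that
$\nu^2\|\omega\|_1\le\|e_n\|_2^2\|\omega\|_\infty$. Now $\omega$ is bounded and Lipschitz, with
constants depending only on $u,v$. As $d=1$, this implies $\|\omega\|_1\ge c\|\omega\|_\infty^2$.
Hence $\|\omega\|_\infty\le C\|e_n\|_2^2/\nu^2$. We insert this in
$\mu_n\le\mu_{n-1}+2Kh^2+Ah+\|\omega\|_\infty$ and optimize in $\nu$. In all cases we obtain
$$\mu_n\le\max\big\{\eps_K,\ (1+Ch)\mu_{n-1}+Ch(Kh+K\delta^2)+C(h\|e_n\|_2)^{2/3}\big\}.$$

Only the indices $n\le2T/h+1$ matter, and each time belongs to at most $C\delta/h$ of the
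intervals $J_n$. Thus $\sum_nh\|e_n\|_2\le C\delta\|f_t\|_{L^1(0,T;H)}$, and H\"older's inequality
gives $\sum_n(h\|e_n\|_2)^{2/3}\le C(\delta^2/h)^{1/3}$. By the discrete Gronwall lemma and
\eqref{scales}, $\max_n\mu_n\to0$ as $K\to\infty$. Therefore $u\le v$, and by symmetry $u=v$.\qed

\section{Proof of nonuniqueness}\label{secex}

Throughout this section $\be:=x/|x|$ and $\lambda=0$.

\subsection{Proof of Theorem~\ref{non}(i)}\label{exone}

Let $\Omega=B_1\subset\RR^3$, with Neumann conditions, and write $r=|x|$. Take
$W(s):=((|s|-3)^+)^4$ and $\phi(\bxi):=\int_0^{|\bxi|}h$, where
$$h(s):=((s-1)^+)^{1/6}\quad\text{for }s\le2,\qquad h(s):=(s-1)^{p-1}\quad\text{for }s\ge2.$$
Both solutions will start from $u_0=r$. One will have $|\nabla v|\le1$ and feel no diffusion,
while the other will have $|\nabla u|\ge1$.

\paragraph{An oscillating profile.}
Choose smooth functions $\Gamma,\chi,\vartheta$ as follows. On $[0,\infty)$, let
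$-1\le\Gamma'\le0$, with $\Gamma'=-1$ on $[0,1/2]$ and $\Gamma=0$ on $[1,\infty)$. Let
$0\le\chi\le1$ have compact support in $(1,2)$ and equal $1$ on $[5/4,7/4]$. Let
$0\le\vartheta\le1$ vanish on $(-\infty,4]$ and equal $1$ on $[5,\infty)$. For $r,t>0$ set
$$w(r,t):=t\,\Gamma(r/t)+\frac4K\sum_{j\in\mathbb Z}2^{-j}\chi(2^jr)\,\vartheta(2^jt)
 \sin\big(2^j(Kt+4\pi r)\big).$$
The terms of the sum have disjoint supports, contained in $\{r<t/2\}$. Fix $K$ so large that
\begin{equation}\label{wr}
 -3/2\le w_r\le0.
\end{equation}
The function $w$ vanishes for $r\ge t$, and its derivatives of order $n\ge1$ are $O(r^{1-n})$.
In particular, $|w_t|\le C_0$ for some $C_0$.

Given $r\le t$, choose $j$ with $r/10<2^{-j}\le r/5$. The shell $5/4\le2^j|x|\le7/4$ lies in
$B_r$. On it, $w_t\le1+4\cos(2^j(Kt+4\pi|x|))$, and the phase runs through a full period. Hence
$w_t\le-2$ on at least a fixed fraction $c_0>0$ of $B_r$. Choose $\alpha$ smooth with
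$\alpha'\ge1$, such that $\alpha(s)=s$ for $s\ge0$, $\alpha$ is affine on $(-\infty,-1]$, and
$c_0\alpha(-1)+C_0+1\le-1$. Then
\begin{equation}\label{mean}
 -C|B_r|\le\int_{B_r}\alpha\big(w_t+\theta(1-|x|)\big)\,dx\le-|B_r|
 \qquad\text{for }r\le t\le1,\ \theta\in[0,1].
\end{equation}

\paragraph{The flux.}
Let $G(t,\theta):=\io\alpha(w_t+\theta(1-r))$. The region $r>t$ contributes
$\theta\int_{\{r>t\}}(1-r)$, and $G_\theta\ge c$. By \eqref{mean}, for small $t$ there is a unique
$\theta(t)$ with $G(t,\theta(t))=0$, and $ct^3\le\theta(t)\le Ct^3$. Since $r^{-2}$ is integrable
in $\Omega$, we may differentiate twice under the integral. We find
$|G_t|+|G_{t\theta}|\le Ct^2$, $|G_{tt}|\le Ct$, and $|G_{\theta\theta}|\le C$. Thus
$|\theta'|\le Ct^2$ and $|\theta''|\le Ct$. Put
$$F:=\alpha\big(w_t+\theta(t)(1-r)\big),\qquad q(r,t):=-\frac1{r^2}\int_0^rs^2F(s,t)\,ds.$$
Then $-\dive(q\be)=F$ and $q(1,t)=0$. By \eqref{mean}, $q\ge r/3$ for $r\le t$. For $r\ge t$ we
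have $q=r^{-2}\int_r^1s^2F\,ds\ge0$. With $\rho:=\min\{r,t\}$, the bounds on $w$ and $\theta$ give
\begin{equation}\label{qb}
 |F|\le C,\quad|F_r|+|F_t|\le C/r,\quad q\le C\rho,\quad|q_t|\le C,\quad|q_{tt}|\le C/\rho.
\end{equation}

\paragraph{The two solutions.}
Define
$$u:=r+\int_0^rq(s,t)^6\,ds,\qquad f:=\alpha(u_t)+F,\qquad
 v:=r+\int_0^t\alpha^{-1}(f(r,\tau))\,d\tau.$$
By \eqref{qb}, $|u_t|+|u_{rt}|\le C\rho^5$ and $|u_{tt}|\le C\rho^4$. So $f$ is bounded and
$|f_t|\le C/r$, whence $f\in W^{1,\infty}(0,T;H)$. Take $T$ so small that $q\le1$ and
$|u|,|v|\le3$. Then $W'(u)=W'(v)=0$ and $\bb(\nabla u)=q\be$. Hence $Bu=F$, and $u$ is a strong
solution.

Next, since $\alpha^{-1}$ has bounded first and second derivatives,
$$\big|\partial_r\big(\alpha^{-1}(f)-\alpha^{-1}(F)\big)\big|
 \le C\big(|u_t||F_r|+|u_{rt}|\big)\le Ct^4.$$
As $\alpha^{-1}(F)=w_t+\theta(1-r)$, integration in time gives
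$$v_r=1+w_r-\int_0^t\theta+O(t^5).$$
The integral lies between $ct^4$ and $Ct^4$. By \eqref{wr}, $|v_r|\le1$ if $T$ is small. Then
$Bv=0$ and $\alpha(v_t)=f$, so $v$ is also a strong solution. Finally, $u_r>1\ge v_r$ for
$0<r<t$, so $u\ne v$.\qed

\subsection{Proof of Theorem~\ref{non}(ii)}

We transfer the previous example to $\Omega=B_2\subset\RR^2$, with Neumann conditions, by setting
$r:=\min\{|x|^{2/3},1\}$. Keep $\alpha,q,F,f,u,v$ as above, and let $Y$ be either $u-r$ or $v-r$.
Since $F(1,t)=0$, both choices satisfy $\alpha(Y_t)=f$ at $r=1$. Also $|Y_r|\le2$, so
$|\nabla Y|\le\frac43|x|^{-1/3}$. For $|x|<1$ put
$$\phi_0(x,\bxi):=\int_0^{\frac32|x|^{1/3}\bxi\cdot\be}\min\{(s^+)^{1/6},1\}\,ds.$$
This function is nonnegative, convex and $C^1$ in $\bxi$, and $|\nabla_{\bxi}\phi_0|\le3/2$. The
field $\nabla_{\bxi}\phi_0(x,\nabla Y)$ vanishes for $Y=v-r$. For $Y=u-r$ it equals
$\frac32|x|^{1/3}q\be$. The latter is zero at $|x|=1$ and has divergence $r^{-2}(r^2q)_r=-F$.

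It remains to restore quadratic growth. Let $D:=\be\otimes\be+\frac49(\Id-\be\otimes\be)$ and
$|\bxi|_D^2:=D\bxi\cdot\bxi$. Let $\psi$ equal $A|x|^{-1/3}x_1$ in $B_{3/2}$, be smooth away from
$0$, and vanish near $\partial\Omega$. In polar coordinates one checks that
$\dive(D\nabla\psi)=0$ in $B_{3/2}$, and that $R:=|\nabla\psi|_D=\frac23A|x|^{-1/3}$ there. For
$|x|<1$ set
$$\phi_1(x,\bxi):=\tfrac12|\bxi|_D^2-\tfrac12|\bxi-\nabla\psi|_D^2+\tfrac18R^2
 +\phi_0(x,\bxi-\nabla\psi).$$
This is convex, because the first two terms combine into an affine function. For large $A$, the
difference $\phi_1-\frac12|\bxi|_D^2$ is at least $1$ if $|\bxi-\nabla\psi|_D\le R/4$, and at most
$-1$ if $|\bxi-\nabla\psi|_D\ge3R/4$. Moreover, $|\nabla Y|_D<R/4$.

Let $j$ be smooth and convex with $j(s)=|s|$ for $|s|\ge1$. The function
$\mathfrak m(a,b):=\frac12(a+b+j(a-b))$ is convex, nondecreasing in each variable, and equal to
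$a\vee b$ for $|a-b|\ge1$. Define $\phi:=\mathfrak m(\frac12|\bxi|_D^2,\phi_1)$ for $|x|<1$ and
$\phi:=\frac12|\bxi|_D^2$ otherwise. Then $\phi\ge\frac12|\bxi|_D^2$, $\phi(x,0)=0$, and
$|\bb|\le C|\bxi|$, so (H3) holds with $p=2$. Furthermore,
$$\bb(x,\nabla\psi+\nabla Y)=D\nabla\psi+\mathbf 1_{B_1}\nabla_{\bxi}\phi_0(x,\nabla Y).$$
Take $W(s):=((|s|-C)^+)^4$ with $C$ large. Both functions $\psi+Y$ are then strong solutions with
initial datum $\psi$ and bounded source $f(r,t)-\dive(D\nabla\psi)$. The time derivative of this
source is bounded by $C|x|^{-2/3}\in H$.\qed

\subsection{Proof of Theorem~\ref{non}(iii)}

It is enough to find a subsolution and a supersolution that cross, in view of the next lemma.

\begin{lemma}\label{above}
Assume {\rm(H1)--(H4)}, with $\alpha$ bi-Lipschitz, $W\in C^2(\RR)$ convex, and $f\in H$. Let $Z$
and $\calB Z$ be Lipschitz from $[0,T]$ to $H$, with $Z_t\in BV(0,T;H)$. If
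$\alpha(Z_t)+\calB Z\le f$ and $Z(0)\le u_0$, then some strong solution with data $(u_0,f)$
satisfies $u\ge Z$. The same holds with all inequalities reversed.
\end{lemma}

\begin{proof}
Let $\tau=T/n$, $Z^i:=Z(i\tau)$, and $\partial Z^i:=(Z^i-Z^{i-1})/\tau$. Put
$g^i:=(\alpha(\partial Z^i)+\calB Z^i-f)^+$. By the hypotheses, the step function with values
$g^i$ tends to $0$ in $L^2(Q_T)$, and $\|g^1\|_2+\sum_i\|g^i-g^{i-1}\|_2\le C$. Starting from
$u^0=u_0$, solve by convex minimization
$$\alpha(\partial u^i)+\calB u^i=f+g^i.$$
The right-hand side is at least $\alpha(\partial Z^i)+\calB Z^i$. Testing the difference by
$(Z^i-u^i)^+$ shows inductively that $u^i\ge Z^i$.

Test the difference of two consecutive equations by $\alpha(\partial u^i)$. The $\calB$-terms give
a nonnegative contribution, so
$\|\alpha(\partial u^i)\|_2\le\|\alpha(\partial u^{i-1})\|_2+\|g^i-g^{i-1}\|_2$. In the same way,
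$\|\alpha(\partial u^1)\|_2\le\|f+g^1-\calB u_0\|_2$. Thus $\partial u^i$ and $\calB u^i$ are
bounded in $H$, and $\calE(u^i)$ is bounded.

Along a subsequence, the affine interpolants $u_\tau$ converge in $C([0,T];H)$ to some $u\ge Z$,
and $\alpha(u_{\tau,t})\rightharpoonup\xi$ in $L^2(Q_T)$. By maximal monotonicity,
$\xi+\calB u=f$. Convexity and lower semicontinuity of $\calE$, and the chain rule
\cite[Lemme~3.3]{Br}, give
$$\limsup_{\tau\to0}\int_{Q_T}\alpha(u_{\tau,t})u_{\tau,t}
 \le\int_{Q_T}fu_t-\calE(u(T))+\calE(u_0)=\int_{Q_T}\xi u_t.$$
Hence $\xi=\alpha(u_t)$. Finally, $\io Bu\,W'(u)\ge0$, so $Bu$ and $W'(u)$ are separately bounded
in $H$.
\end{proof}

We use a chain of concentric shells accumulating at the origin. Thick, almost rigid shells
(\emph{nodes}) move in alternating directions and are joined by thin shells (\emph{links}). A
link pulls on its two nodes once it is sufficiently stretched. We design $\alpha$ so that this
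pull slows down the outer node and hardly affects the inner one. A difference in timing is then
transmitted outwards from the origin.

\paragraph{Constants and nonlinearities.}
Since $p<3/2$, we can fix $\gamma\in(1,2)$ with $\gamma(p-1)<1/2$. Set
$$T:=1,\quad\Lambda:=1000,\quad\delta:=(256\Lambda)^{-3/(\gamma-1)},\quad
 \mu:=(\delta\Lambda)^{-1},\quad L:=100(\mu+1).$$
Let $\alpha(s):=L+s$ on $[1,3]$, $\alpha(s):=2L+s$ on $[4,103]$, and
$\alpha(\Lambda^2):=\Lambda^2(L+1)$, with affine interpolation on $[3,4]$ and $[103,\Lambda^2]$.
Extend $\alpha$ to $\RR$ by $\alpha(-\Lambda s)=-\Lambda\alpha(s)$. It is Lipschitz, with
$\alpha(0)=0$ and $\alpha'\ge1$.

Let $G_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,197]$ and to $100$ on
$[198,\infty)$. Put $G(s):=G_0(s)+\arctan(s)/(4\mu+4)$. We use the two profiles
$$X^+(s):=\min\{98s,\,2s+192,\,200\}-1,\qquad X^-(s):=\min\{102s,\,5s+97\}+1.$$

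Place consecutively on the half-line $y\ge0$ the intervals link $0$, node $0$, link $1$, node $1$,
and so on. Node $j$ has length $\delta^j$. Link $j$ has length $l_j:=c_1\delta^j64^{-j}$, where
$c_1\in(0,1]$ is fixed below. Together they form \emph{cell} $j$. Write the total length as
$R^3/3$, and take $\Omega=B_R\subset\RR^3$ with Dirichlet conditions. We identify $y$ with
$(R^3-r^3)/3$, where $r=|x|$. On cell $j$, $r$ is comparable to $\delta^{j/3}$, and hence
\begin{equation}\label{size}
 c\,r^{1-\gamma}\le(256\Lambda)^j\le C\,r^{1-\gamma}.
\end{equation}

\paragraph{The barriers.}
Fix a sign $\varsigma=\pm1$. We define a function $Y=Y^\varsigma(y,t)$ and its flux
$J=J^\varsigma(y,t)$. Let $\eps_j:=(-1)^j$, $A_j:=(\Lambda/4)^j$, $Y_{-1}:=0$, and, for $j\ge0$,
$$Y_j(t):=\eps_jA_jX^{\varsigma\eps_j}(4^jt),\qquad D_j(t):=\eps_j\,(Y_j-Y_{j-1})/A_j.$$
We call $\varsigma\eps_j$ the \emph{type} of $j$. With $s=4^jt$,
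$$D_j=X^{\varsigma\eps_j}(s)+\tfrac4\Lambda X^{-\varsigma\eps_j}(s/4),$$
the last term being absent for $j=0$. That term is at most $1$ for $s\le8$, and is nonnegative for
type $+$. Since $X^+(2)=195$, $X^+(4)=199$, and $X^-(8)=138$, we have
\begin{equation}\label{gates}
 G_0(D_j\pm1)=
 \begin{cases}
 0&\text{for type $+$ and }4^jt\le2,\\
 100&\text{for type $+$ and }4^jt\ge4,\\
 0&\text{for type $-$ and }4^jt\le8.
 \end{cases}
\end{equation}

On link $j$, parametrized affinely and increasingly by $\theta\in[0,1]$, set
\begin{gather*}
 \widetilde Y:=(1-\theta)Y_{j-1}+\theta Y_j-\varsigma A_j\theta(1-\theta),\qquad
 g(y,a):=\eps_j(\delta\Lambda)^{j-1}G(\eps_jl_ja/A_j),\\
 J:=g(y,\widetilde Y_y)=\eps_j(\delta\Lambda)^{j-1}G\big(D_j+\varsigma\eps_j(2\theta-1)\big).
\end{gather*}
On node $j$, set $\widetilde Y:=Y_j$, and let $J$ be the affine function of $y$ that makes $J$
continuous. Then $|J|\le C_2(\delta\Lambda)^j$ on cell $j$, for some $C_2$. Define
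$$Y:=\widetilde Y+E,\qquad E(y,t):=\sum_{j\ge0}\nu_j\int_{[0,y]\cap\,\text{node }j}J(y',t)\,dy'.$$
On each node, $J$ is Lipschitz and piecewise smooth in $t$. We can therefore choose the numbers
$\nu_j>0$ so small that, for both signs $\varsigma$,
$$|E|,\,|E_t|,\,|E_y|\le1/4,\qquad E_t\in BV(0,1;L^\infty(\Omega)).$$
On node $j$, let $g(y,a)$ be $a/\nu_j$ truncated at $\pm C_2(\delta\Lambda)^j$.

The function $g$ does not depend on $\varsigma$. It is continuous and nondecreasing in $a$, with
$g(y,0)=0$, and $|g|\le C(\delta\Lambda)^j$ on cell $j$. We have $J=g(y,Y_y)$ a.e.\ and
$Y(0,t)=0$. Moreover, $\varsigma Y(y,0)\le0$, because $\varsigma Y_j(0)=-A_j\le-1$ and $E=0$ on
link $0$.

\paragraph{The differential inequalities.}
Let $\widetilde f:=(-\Lambda)^j(2L+100)$ on node $j$, and $\widetilde f:=0$ on the links. We claim
that, for small $c_1$,
\begin{equation}\label{subsuper}
 \varsigma\big(\alpha(Y_t)-J_y+\kappa Y-\widetilde f\,\big)\le0
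\end{equation}
for every function $\kappa(y,t)$ with $0\le\kappa\le4^j/200$ on cell $j$.

On link $j$ we have $|\alpha(Y_t)|+|\kappa Y|\le C(4\Lambda)^j$ and $|D_j|\le C4^j$. Since
$G'(s)\ge c/(1+s^2)$,
$$\varsigma J_y=2(\delta\Lambda)^{j-1}G'\big(D_j+\varsigma\eps_j(2\theta-1)\big)/l_j
 \ge c\,(4\Lambda)^j/c_1.$$
These constants do not depend on $c_1$. So \eqref{subsuper} holds on the links once $c_1$ is fixed
small enough.

On node $j$, write $X=X^{\varsigma\eps_j}$ and $s=4^jt$. The bracket in \eqref{subsuper} equals
$(-\Lambda)^j\calR$, where
$$\calR=\alpha(X'(s)+e_1)-(2L+100)+\mu G_0(D_j\pm1)+G_0(D_{j+1}\pm1)+e_2+e_3.$$
Here $|e_1|\le1/4$ comes from $E_t$, $|e_2|\le1/2$ comes from the arctangents, and
$e_3=\kappa\,(4^{-j}X(s)+(-\Lambda)^{-j}E)$. We have $e_3\le1$ for type $+$, since $X^+\le199$, and
$e_3\ge0$ for type $-$, since $X^-\ge1$. The index $j+1$ has the opposite type and rescaled time
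$4s$. By \eqref{gates},
$$\begin{array}{lll}
 \text{type }+,\ s<2: & X'=98, & \calR\le98+\frac14-100+\frac12+1<0;\\[3pt]
 \text{type }+,\ s>2: & X'\le2, & \calR\le(L+3)-(2L+100)+L+\frac12+1<0;\\[3pt]
 \text{type }-,\ s<1: & X'=102, & \calR\ge102-\frac14-100-\frac12>0;\\[3pt]
 \text{type }-,\ s>1: & X'=5, & \calR\ge5-\frac14-100+100-\frac12>0.
\end{array}$$
Thus $\varsigma\eps_j\calR\le0$, which is \eqref{subsuper}.

\paragraph{Choice of $\phi$ and $W$.}
On cell $j$ the formulas above give
$$|Y|+|Y_t|\le C\Lambda^j,\qquad|Y_y|\le C(64\Lambda/\delta)^j,\qquad
 |J_y|+|J_{yt}|\le C(256\Lambda)^j.$$
Since $Y_r=-r^2Y_y$ and $\delta^{1/3}\Lambda\le1$, we deduce from \eqref{size} that
$|Y_r|\le Cr^{-\gamma}$ and $r^{-2}|g|\le C$. Let $\psi(r):=-A\int_r^Rs^{-\gamma}\,ds$, with $A$ so
large that $|Y_r|\le\psi'/2$ and $r^{-2}|g|\le(\psi')^{p-1}/2$. Define
$$h(r,s):=\psi'(r)^{p-1}-r^{-2}g\big(y,r^{-2}(\psi'(r)-s)\big)
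 \qquad\text{for }|s-\psi'(r)|\le\psi'(r)/2.$$
Extend $h(r,\cdot)$ continuously to $[0,\infty)$ by a multiple of $s^{p-1}$ on each side of this
interval. Then $h$ is nondecreasing in $s$, and $cs^{p-1}\le h\le Cs^{p-1}$. Hence
$\phi(x,\bxi):=\int_0^{|\bxi|}h(|x|,s)\,ds$ satisfies (H3).

As $\gamma<2$ and $\gamma p<3$, the functions $\psi$ and $Z^\pm:=\psi+Y^\pm$ lie in $V\cap H$.
Their fluxes are $(\psi')^{p-1}\be$ and $((\psi')^{p-1}-r^{-2}J^\pm)\be$. These are $O(r^{-1/2})$,
so their divergences carry no mass at the origin. Therefore
$$|B\psi|\le Cr^{-1-\gamma(p-1)}\in H,\qquad BZ^\pm=B\psi-J^\pm_y.$$

On cell $j$ we have $|\psi|+|Y^\pm|\le C(256\Lambda)^j$, and $(256\Lambda)^{1/10}<4$. Define $W$ by
$W(0)=W'(0)=0$ and $W''(s)=c_3(1+s^2)^{1/20}$. For small $c_3>0$, the mean value theorem gives
$W'(Z^\pm)-W'(\psi)=\kappa^\pm Y^\pm$, with $\kappa^\pm$ admissible in \eqref{subsuper}. The
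potential $W$ has superquadratic growth, and $W'(\psi)\in H$ because
$\frac{11}{10}(\gamma-1)<\frac32$. So (H1)--(H4) hold for
$$u_0:=\psi,\qquad f:=\widetilde f+B\psi+W'(\psi).$$

\paragraph{Conclusion.}
Since $r^{1-\gamma}\in H$, the bounds above show that $Z^\pm$ and $\calB Z^\pm$ are Lipschitz with
values in $H$. On cell $j$, the function $\widetilde Y_t$ is piecewise constant in time, with at
most four jumps, each of size $O(\Lambda^j)$. As $\sum_j\Lambda^j\delta^{j/2}<\infty$, we have
$Z^\pm_t\in BV(0,1;H)$. By \eqref{subsuper} and Lemma~\ref{above}, there are strong solutions
$u\ge Z^+$ and $v\le Z^-$ with data $(u_0,f)$. Let $j\ge2$ be even and $t=2\cdot4^{-j}$. On node $j$,
$$u-v\ge Y^+-Y^-\ge A_j\big(X^+(2)-X^-(2)\big)-\tfrac12=87A_j-\tfrac12>0.$$
Hence $u\ne v$.\qed

\end{document}
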